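# A short proof that discontinuities of maximum-entropy inference are tangential level crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum-entropy inference map of two Hermitian matrices is discontinuous exactly where the ground state energy meets another energy level tangentially. We give a short proof of this theorem of Weis and of Spitkovsky and Weis. The maximal entropy is a concave function, so its continuity can be tested on extreme points. There it is the logarithm of a number of eigenvalue branches, and the theorem becomes a comparison of two integers. The same lemmas give short proofs of the other two main results of Spitkovsky and Weis, on the smoothness of the boundary of the numerical range and on the inverse numerical range map.

## 1. Statements and earlier proofs

### Setting

Let $A=H_0+iH_1$, where $H_0,H_1$ are Hermitian $d\times d$ matrices. A *state* is a positive semidefinite matrix of trace one. Put $E(\rho)=\operatorname{tr}\rho A$. The image of the set of states under $E$ is a compact convex set $W\subset\mathbb C$, the numerical range of $A$. We assume that $W$ has interior points. Remark 1 covers the degenerate case.

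The entropy $S(\rho)=-\operatorname{tr}\rho\log\rho$ is nonnegative, continuous and strictly concave. Its maximum over the states supported in an $m$-dimensional subspace is $\log m$. For $w\in W$, the *maximum-entropy inference* $\rho^*(w)$ is the unique maximizer of $S$ among the states with $E(\rho)=w$.

Let $H(\theta)=H_0\cos\theta+H_1\sin\theta$. Its smallest eigenvalue $\lambda(\theta)$ is the *ground state energy*, and the corresponding eigenspace is the *ground space*. For every state $\rho$,
$$\operatorname{Re}\big(e^{-i\theta}E(\rho)\big)=\operatorname{tr}\rho H(\theta)\ \ge\ \lambda(\theta),\tag{1}$$
with equality if and only if $\rho$ is supported in the ground space. Thus the supporting line with inner normal $e^{i\theta}$ meets $W$ in
$$F(\theta)=\{w\in W:\operatorname{Re}(e^{-i\theta}w)=\lambda(\theta)\}.$$
If $z\in F(\theta)$, we call $\theta$ a *normal angle* at $z$. A boundary point is *regular* if its normal angle is unique modulo $2\pi$. Otherwise it is a *corner*, which is an extreme point with two non-parallel normals. A point $z$ is *exposed* if $F(\theta)=\{z\}$ for some $\theta$.

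The statement of the main theorem relies on **Rellich's theorem** [10]: there are real analytic functions $\lambda_k:\mathbb R\to\mathbb R$ and $\psi_k:\mathbb R\to\mathbb C^d$, $k=1,\dots,d$, such that for each $\theta$ the vectors $\psi_k(\theta)$ are orthonormal and $H(\theta)\psi_k(\theta)=\lambda_k(\theta)\psi_k(\theta)$. We call the $\lambda_k$ *branches* and put
$$z_k(\theta)=\langle\psi_k(\theta),A\psi_k(\theta)\rangle .$$

### The main theorem

**Theorem 1.** *The map $\rho^*$ is continuous at all non-extreme points and at all corners of $W$. Let $z$ be an extreme point with normal angle $\theta$, and let*
$$K=\{k:z_k(\theta)=z\}.$$
*Then $\rho^*$ is continuous at $z$ if and only if the branches $\lambda_k$, $k\in K$, are all equal as functions on $\mathbb R$.*

The criterion at regular extreme points is [13, Theorem 5.3]. We will see that the branches indexed by $K$ have the same value and slope at $\theta$, and that one of them equals $\lambda$ on one side of $\theta$. So the discontinuities are exactly the tangential ("$C^1$") crossings of the ground state energy with another level.

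### The companion theorems

The next result is [13, Theorem 4.3 and Corollary 4.7]. Smoothness of $\partial W$ means smoothness as a submanifold of $\mathbb C$, and $C^\omega$ means analytic.

**Theorem 2.**

(a) *The regular exposed points form a $C^2$ submanifold, open in $\partial W$. On it, the Gauss map (the inner unit normal) is a $C^1$ diffeomorphism onto its image.*

(b) *Let $z$ be a regular exposed point with normal angle $\theta$, and let $r\in\{2,3,\dots,\omega\}$. Then $\partial W$ is $C^r$ near $z$ if and only if $\lambda$ is $C^r$ near $\theta$. Both are analytic except for finitely many $z$. At each exception the maximal order of differentiability is finite and even.*

(c) *There are finitely many corners, maximal boundary segments and non-exposed extreme points. The boundary is $C^1$ away from the corners. It is not $C^2$ at any non-exposed extreme point.*

Let $f(x)=\langle x,Ax\rangle$, a map from the unit sphere of $\mathbb C^d$ to $W$. It is *open at $x$* if it maps neighbourhoods of $x$ to neighbourhoods of $f(x)$ in $W$. The inverse $f^{-1}$ is *strongly continuous* at $z$ if $f$ is open at every $x\in f^{-1}(z)$, and *weakly continuous* at $z$ if $f$ is open at some such $x$. The following result is from [15] and [13, Section 6], and goes back to [5].

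**Theorem 3.** *The map $f^{-1}$ is strongly continuous at $z$ if and only if $\rho^*$ is continuous at $z$. It fails to be weakly continuous exactly at the points where $\partial W$ is $C^2$ but not analytic.*

### Earlier proofs

I know of two proofs of Theorem 1.

1. **Weis [15]** deduces it from the criterion of Leake, Lins and Spitkovsky [5] for strong continuity of $f^{-1}$. The deduction uses the equivalence between continuity of $\rho^*$ and openness of $E$ [14]. It also uses the stability of planar convex bodies, Shirokov's strong stability of the state space, and the convexity of images of spherical caps under $f$. Lins and Spitkovsky [6] later gave a concise proof of the criterion for $f^{-1}$, but they do not reprove the passage to $\rho^*$.

2. **Spitkovsky and Weis [13]** follow $\rho^*$ along the boundary. They import a reduction to the boundary [11], continuity on polytopes [14], and a description of the pre-images of extreme points [12]. They also construct one-sided parametrizations of $\partial W$ from Donoghue's corner theorem [2] and Theorem 2(a). Their proof of Theorem 2 uses the dual convex body and the curvature theorem of Marcus and Filippenko [7].

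### What is new

The theorems are known; the contribution is a simpler proof. We study the number $S(\rho^*(w))$ instead of the matrix $\rho^*(w)$, and we evaluate it only at extreme points.

Section 2 is the whole proof of Theorem 1. Beyond the facts recalled in the setting, it quotes only the Minkowski–Carathéodory theorem: every point of a compact convex planar set is a convex combination of three extreme points. It needs no openness or stability theory, no boundary charts, no duality and no curvature. In particular it does not depend on Theorem 2.

Section 3 proves Theorem 2 from one perturbation identity and the inverse function theorem in one variable. Section 4 proves Theorem 3 by applying the argument of Section 2 to a second concave function.

Several ingredients have precedents, and all of them are proved here. Lemma 1 is elementary convexity; compare [9, Theorem 10.2] for its first part. Testing on nearby extreme points is used for $f^{-1}$ in [15, 6]. Lemma 2 is first-order perturbation theory, and its content appears in [12, 13]. The passage between maximum and maximizer is the usual argument for Berge's maximum theorem; compare [14]. That an isolated degeneracy at a regular extreme point forces a discontinuity was observed in [11].

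## 2. Proof of Theorem 1

We write "lsc" for lower semicontinuous.

**Lemma 1.** *Let $g:W\to[0,\infty)$ be concave. Then $g$ is lsc at every non-extreme point. It is lsc at an extreme point $z$ if and only if its restriction to the set of extreme points is lsc at $z$.*

*Proof.* If $z$ is not extreme, a closed disc about $z$ of small radius $\delta$ meets $W$ in the whole disc or in a half-disc. So every $w\in W$ with $t=|w-z|/\delta\le1$ has the form $(1-t)z+tv$ with $v\in W$. Hence $g(w)\ge(1-t)g(z)$, and $g$ is lsc at $z$.

Now let $z$ be extreme, suppose the restriction is lsc at $z$, and let $w_n\to z$. Write $w_n=\sum_{j=1}^3t_{jn}v_{jn}$ as a convex combination of extreme points. Pass to a subsequence along which $g(w_n)$ tends to its lower limit, $t_{jn}\to t_j$ and $v_{jn}\to v_j$. Then $z=\sum_j t_jv_j$, so $v_j=z$ whenever $t_j>0$. Therefore
$$\lim_n g(w_n)\ \ge\ \liminf_n\sum_{j:\,t_j>0}t_{jn}\,g(v_{jn})\ \ge\ g(z).$$
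The converse is trivial. ∎

**Lemma 2.** *For every $\theta$,*
$$z_k(\theta)=e^{i\theta}\big(\lambda_k(\theta)+i\lambda_k'(\theta)\big),\qquad F(\theta)=\operatorname{conv}\{z_k(\theta):\lambda_k(\theta)=\lambda(\theta)\}.\tag{2}$$
*If $w\in F(\theta)$ is an extreme point, then $E(\rho)=w$ if and only if the state $\rho$ is supported in*
$$X(w)=\operatorname{span}\{\psi_k(\theta):z_k(\theta)=w\}.$$

*Proof.* Differentiating $(H-\lambda_k)\psi_k=0$ gives
$$(H'-\lambda_k')\psi_k+(H-\lambda_k)\psi_k'=0.\tag{3}$$
If $\lambda_l(\theta)=\lambda_k(\theta)$, pairing (3) with $\psi_l$ gives $\langle\psi_l,H'\psi_k\rangle=\lambda_k'\delta_{lk}$ at $\theta$. Since $A=e^{i\theta}(H+iH')$, this proves the formula for $z_k$. It also shows that the compression of $A$ to the ground space is diagonal in the basis $\psi_k(\theta)$.

By (1), $E(\rho)\in F(\theta)$ exactly when $\rho$ is supported in the ground space. For such $\rho$ we now have
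$$E(\rho)=\sum_{k:\ \lambda_k(\theta)=\lambda(\theta)}\langle\psi_k(\theta),\rho\,\psi_k(\theta)\rangle\; z_k(\theta).$$
This proves the formula for $F(\theta)$. The convex combination on the right equals the extreme point $w$ exactly when the weights of all $z_k(\theta)\ne w$ vanish. As $\rho\ge0$, this means that $\rho\psi_k(\theta)=0$ for those $k$. Finally, $X(w)$ lies in the ground space by (1). ∎

**The two sides of an angle.** Fix $\theta$, and group the indices into *classes* of identical branches. Two non-identical branches are analytic, so they do not meet in a small punctured neighbourhood of $\theta$. Hence the lowest branches just to the left of $\theta$ form a single class $K_-$, and those just to the right form a single class $K_+$.

For a side $c\in\{-,+\}$, write $\lambda_c$ and $z_c$ for the common functions $\lambda_k$ and $z_k$, $k\in K_c$. For $\varphi\neq\theta$ near $\theta$ on side $c$, Lemma 2 gives
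$$F(\varphi)=\{z_c(\varphi)\},\qquad X(z_c(\varphi))=\operatorname{span}\{\psi_k(\varphi):k\in K_c\}.\tag{4}$$
In particular these points $z_c(\varphi)$ are extreme. Among the branches that are lowest at $\theta$, the branch $\lambda_-$ has the largest slope and $\lambda_+$ has the smallest. So (2) also gives
$$F(\theta)=[z_-(\theta),z_+(\theta)].\tag{5}$$
Given an extreme point $z\in F(\theta)$, call the side $c$ *active* if $z_c(\theta)=z$. By (5), at least one side is active. Along an active side, the extreme points $z_c(\varphi)$ tend to $z$ as $\varphi\to\theta$. If $z$ is regular, this is the only way for extreme points to approach it.

**Lemma 3.** *Let $z\in F(\theta)$ be a regular extreme point, and let $w_n\ne z$ be extreme points tending to $z$. Then, for large $n$, we have $w_n=z_{c_n}(\varphi_n)$, where $\varphi_n\to\theta$ and $\varphi_n\ne\theta$ lies on an active side $c_n$.*

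*Proof.* Choose a normal angle $\varphi_n\in[\theta-\pi,\theta+\pi]$ at $w_n$. Every cluster point of $(\varphi_n)$ is a normal angle at $z$, so $\varphi_n\to\theta$. Since $F(\theta)$ contains at most two extreme points, $\varphi_n\ne\theta$ for large $n$. Then $w_n=z_{c_n}(\varphi_n)$ by (4). A side $c$ that occurs infinitely often satisfies $z_c(\theta)=\lim w_n=z$. ∎

The last lemma is needed here only for corners.

**Lemma 4.** *If $\psi_k(\theta)$ is a common eigenvector of $H_0$ and $H_1$ for some $\theta$, then $z_k$ is constant.*

*Proof.* Let the two eigenvalues be $\alpha$ and $\beta$. Then $\psi_k(\theta)$ is an eigenvector of every $H(\varphi)$, with eigenvalue $\alpha\cos\varphi+\beta\sin\varphi$. For $\varphi$ near $\theta$ it is not orthogonal to $\psi_k(\varphi)$, so $\lambda_k(\varphi)=\alpha\cos\varphi+\beta\sin\varphi$. By analyticity this holds for all $\varphi$, and (2) gives $z_k\equiv\alpha+i\beta$. ∎

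**Proof of Theorem 1.** Let
$$s(w)=S(\rho^*(w))=\max\{S(\rho):E(\rho)=w\}.$$
This function is nonnegative and concave, because $S$ is and $E$ is linear.

*The map $\rho^*$ is continuous at $z$ if and only if $s$ is lsc at $z$.* One direction is clear. For the other, let $s$ be lsc at $z$ and let $w_n\to z$. Every cluster point $\sigma$ of $\rho^*(w_n)$ satisfies $E(\sigma)=z$ and $S(\sigma)\ge s(z)$, so $\sigma=\rho^*(z)$. By compactness, $\rho^*(w_n)\to\rho^*(z)$.

*Non-extreme points.* Here $s$ is lsc by Lemma 1.

*Regular extreme points.* By Lemma 2 and (4),
$$s(z)=\log|K|,\qquad s(z_c(\varphi))=\log|K_c|$$
for $\varphi\ne\theta$ near $\theta$ on side $c$. By Lemmas 1 and 3, $s$ is therefore lsc at $z$ if and only if $|K_c|\ge|K|$ for each active side $c$. But $K$ is a union of classes, and for active $c$ the class $K_c$ is one of them. So the condition holds if and only if $K$ is a single class. This is the stated criterion.

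*Corners.* Let $z$ be a corner, and suppose $z_k(\varphi)=z$ for some $k$ and $\varphi$. By (1), $\psi_k(\varphi)$ is an eigenvector of $H(\theta_1)$ and $H(\theta_2)$ for two non-parallel normals at $z$. It is thus a common eigenvector of $H_0$ and $H_1$, and $z_k\equiv z$ by Lemma 4. So each of the $d$ compact curves $z_k([0,2\pi])$ either equals $\{z\}$ or misses $z$. By (2), these curves contain all extreme points. Hence $z$ is isolated among the extreme points, and $s$ is lsc at $z$ by Lemma 1. The criterion holds as well, since $\lambda_k(\varphi)=\operatorname{Re}(e^{-i\varphi}z)$ for all $k\in K$ and all $\varphi$. ∎

**Example** ([16]; see also [15]). For $A=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)\oplus(1)$, the set $W$ is the unit disc and the branches are $1$, $-1$ and $\cos\theta$. The last two touch at $\theta=\pi$. So $s=0$ on the unit circle, except that $s(1)=\log2$. The only discontinuity of $\rho^*$ is at $1$.

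## 3. Proof of Theorem 2

**Finiteness.** We have just seen that each corner is the value of a constant curve $z_k$, so there are at most $d$ corners. Every angle has a punctured neighbourhood on which $\lambda$ is analytic and $F(\varphi)$ is a point. By compactness, only finitely many angles modulo $2\pi$ fail one of these two properties. Corners are exposed, so the non-exposed extreme points are the regular endpoints of the finitely many proper segments $F(\theta)$.

**Parity** (as in [13, Lemma 4.2]). The function $\lambda$ is analytic at $\theta$ if and only if $K_-=K_+$. Otherwise $\lambda_--\lambda_+$ changes sign at $\theta$, so it vanishes there to an odd order $2j+1$. Then $\lambda$ is $C^{2j}$ but not $C^{2j+1}$ near $\theta$. If $F(\theta)$ is a point, then $\lambda_-'(\theta)=\lambda_+'(\theta)$ by (2) and (5). In that case $\lambda$ is at least $C^2$ near $\theta$.

**The boundary as a graph.** Let $z$ be a regular boundary point. Replacing $A$ by $e^{-i\theta}A$, we may take its normal angle to be $0$. Near $z$ we have $W=\{\xi+i\eta:\xi\ge h(\eta)\}$ with $h$ convex. There are no corners near $z$, so $h$ is differentiable. Being convex, it is $C^1$. The boundary is $C^r$ near $z$ exactly when $h$ is $C^r$ near $\eta_0=\operatorname{Im}z$. The normal angle at the point $h(\eta)+i\eta$ is
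$$\nu(\eta)=-\arctan h'(\eta).$$

**Exposed points.** Suppose $F(0)=\{z\}$. Then $\lambda$ is $C^2$ near $0$. For small $\varphi$, the set $F(\varphi)$ is the single point $e^{i\varphi}(\lambda(\varphi)+i\lambda'(\varphi))$. Its imaginary part $y(\varphi)$ satisfies
$$y(\varphi)=\cos^2\varphi\cdot\Big(\frac{\lambda(\varphi)}{\cos\varphi}\Big)',\qquad \nu(y(\varphi))=\varphi,\qquad y'(0)=\lambda(0)+\lambda''(0).\tag{6}$$

We claim that $y'(0)\ne0$. Take $k\in K_+$. Differentiate (3), pair the result with $\psi_k$, and use $H''=-H$ and (3). This gives the standard second-order perturbation formula (compare [3])
$$\lambda_k+\lambda_k''=2\langle(H'-\lambda_k')\psi_k,\psi_k'\rangle=-2\langle(H-\lambda_k)\psi_k',\psi_k'\rangle .$$
At the angle $0$ the left side equals $y'(0)$, and $H-\lambda_k$ is positive semidefinite. So $y'(0)=0$ would force $(H-\lambda_k)\psi_k'=0$ there. By (3), $\psi_k(0)$ would then be an eigenvector of $H'(0)=H_1$ as well as of $H(0)=H_0$. Lemma 4 would give $z_+\equiv z$. By (4), every small $\varphi>0$ would be a normal angle at $z$, contradicting regularity. This proves the claim.

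Thus $y$ is a local $C^1$ diffeomorphism with inverse $\nu$. It follows that all boundary points near $z$ are regular and exposed, that $h$ is $C^2$, and that the Gauss map is a local $C^1$ diffeomorphism. The Gauss map is injective on regular exposed points, since $F(\theta)=\{z\}$ determines $z$. This proves (a).

By (6) and the inverse function theorem, we have locally
$$\lambda\in C^r\iff y\in C^{r-1}\iff\nu\in C^{r-1}\iff h\in C^r,$$
where $\omega-1=\omega$. Together with finiteness and parity, this proves (b).

**Non-exposed points.** Suppose $z$ is an endpoint of a proper segment $F(0)$. Then $\nu$ vanishes on one side of $\eta_0$. If $h$ were $C^2$, we would have $\nu'(\eta_0)=0$. But on an active side $c$, (4) gives $\nu(\operatorname{Im}z_c(\varphi))=\varphi$. Taking the one-sided derivative at $\varphi=0$ would give $0=1$. This completes (c). ∎

## 4. Proof of Theorem 3

We first show that every extreme point $\rho$ of the convex set of states with $E(\rho)=w$ has rank one. This is the dimension count of Barvinok and Pataki [1, 8]. If $\rho$ had rank at least two, the Hermitian matrices supported in its range would form a real space of dimension at least four. Some nonzero $D$ in this space would satisfy the three real linear conditions $\operatorname{tr}D=\operatorname{tr}DH_0=\operatorname{tr}DH_1=0$. For small $t$, both $\rho\pm tD$ would then be states with expected value $w$, a contradiction.

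Fix a unit vector $x$, let $z=f(x)$, and define
$$g(w)=\max\{\langle x,\rho x\rangle:E(\rho)=w\}=\max\{|\langle x,u\rangle|^2:u\in f^{-1}(w)\}.$$
The two maxima agree because a linear function on a compact convex set attains its maximum at an extreme point.

The first expression shows that $g$ is concave, with $0\le g\le1=g(z)$. The second, after adjusting the phase of $u$, shows that
$$\operatorname{dist}(x,f^{-1}(w))^2=2-2\sqrt{g(w)}.$$
The map $f$ is open at $x$ exactly when this distance tends to $0$ as $w\to z$. So *$f$ is open at $x$ if and only if $g$ is lsc at $z$.*

By Lemma 1, this always holds if $z$ is not extreme. It also holds at corners, which are isolated among the extreme points.

Let $z$ be a regular extreme point with normal angle $\theta$. By Lemma 2 and (4),
$$g(z_c(\varphi))=\sum_{k\in K_c}|\langle\psi_k(\varphi),x\rangle|^2$$
for $\varphi\ne\theta$ near $\theta$ on side $c$. By Lemmas 1 and 3, $f$ is therefore open at $x$ if and only if
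$$x\in\operatorname{span}\{\psi_k(\theta):k\in K_c\}\quad\text{for each active side }c.\tag{7}$$

The set $f^{-1}(z)$ is the unit sphere of $\operatorname{span}\{\psi_k(\theta):k\in K\}$. All its elements satisfy (7) exactly when $K$ is a single class. By Theorem 1, this proves the first assertion.

The classes $K_-$ and $K_+$ are equal or disjoint. So no element of $f^{-1}(z)$ satisfies (7) exactly when both sides are active and $K_-\ne K_+$. By (5), this says that $z$ is exposed and $\lambda$ is not analytic at $\theta$. By Theorem 2, these are precisely the points where $\partial W$ is $C^2$ but not analytic. ∎

## 5. Remarks

**1. The degenerate case.** If $W$ is a segment or a point, Lemma 1 holds with the same proof, a diameter replacing the half-disc. There are at most two extreme points, so $s$ and $g$ are lsc everywhere. Hence $\rho^*$ is continuous and $f^{-1}$ is strongly continuous on all of $W$.

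**2. Prior states.** The proof also gives the extension of Theorem 1 to a positive definite prior state $\tau$ [15, 13]. Here one maximizes $S(\rho)+\operatorname{tr}\rho B$, where $B$ is $\log\tau$ plus a constant chosen so that $B\ge0$.

Let $B_X$ be the compression of $B$ to a subspace $X$. By the Gibbs variational principle, the maximum over states supported in $X$ is $\log\operatorname{tr}_X e^{B_X}$. It is attained only at $e^{B_X}/\operatorname{tr}_Xe^{B_X}$, whose support is all of $X$. So this maximum depends continuously on $X$ in each fixed dimension, and it increases strictly when $X$ is enlarged. These are the only properties of $\log\dim X$ used in the proof of Theorem 1. The discontinuities are therefore the same for all such priors.

**3. More observables.** The second part of Lemma 1 holds in $\mathbb R^n$, with $n+1$ points in place of three. For any number of observables, the states over an extreme point $w$ form a face of the state space, so they are the states supported in some subspace $X(w)$. The same proof then shows that $\rho^*$ is continuous at an extreme point $z$ if and only if $\dim X(w)\ge\dim X(z)$ for all extreme points $w$ near $z$.
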